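\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\con}{\stackrel{1*}{\longleftrightarrow}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of Non-Coexistence\\[1ex]
in Two-Dimensional Dependent Site Percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a one-page proof of Carstens' non-coexistence theorem and remove its
bounded energy assumption. The theorem concerns positively associated measures
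on $\{0,1\}^{\Z^2}$, with no invariance of any kind. It says that a unique
infinite $0$cluster cannot exist almost surely if every site lies in a unique
infinite $1*$cluster with probability bounded away from zero. The proof moves
one endpoint of a $1*$path once around a large square and applies positive
association at a place where the likely winding number changes. The versions
for a translation-invariant boundary and for ergodic measures follow in a few
lines.
\end{abstract}

\bigskip

\section{Introduction}

Give every site of $\Z^2$ a random spin, $0$ or $1$. Sites of spin $0$ are
grouped into $0$clusters by horizontal and vertical steps. Sites of spin $1$ are
grouped into $1*$clusters, for which diagonal steps are allowed as well. Clusters
of different types cannot cross, so one expects an infinite cluster that is
spread over the whole plane to leave no room for an infinite cluster of the
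other type. Results of this kind usually rest on the following property.

\begin{defi}
An event is increasing if it is preserved when spins are changed from $0$ to
$1$. A probability measure $\mu$ on $\{0,1\}^{\Z^2}$ is positively associated if
$\mu(A\cap B)\ge\mu(A)\mu(B)$ whenever $A$ and $B$ are increasing.
\end{defi}

Gandolfi, Keane and Russo \cite{GKR} proved non-coexistence for positively
associated measures under assumptions of ergodicity and reflection symmetry.
Zhang's argument, see \cite{Gr}, is shorter. It also uses symmetry, and it starts
from the uniqueness of the infinite clusters. By Burton and Keane \cite{BK},
uniqueness holds for every translation-invariant measure with finite energy.

\begin{defi}
A probability measure $\mu$ on $\{0,1\}^{\Z^2}$ has finite energy if each
configuration on each finite set $\Delta$ has almost surely positive conditional
probability given the spins off $\Delta$. It has bounded energy if these
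conditional probabilities have a positive lower bound depending only on
$|\Delta|$.
\end{defi}

Sheffield \cite[Theorem 9.3.1]{Sh} showed that, given uniqueness and positive
association, translations are the only symmetries needed. Duminil-Copin, Raoufi
and Tassion \cite[Theorem 1.5]{DRT} found a shorter proof, for
translation-invariant bond percolation, through crossing probabilities of
rectangles. Without positive association coexistence is possible \cite{HM},
although Klausen and Kravitz \cite{KK} exclude it in the half-plane for invariant
bond percolation with finite energy.

Fewer results dispense with translation invariance. Glazman, Harel and Zelesko
\cite{GHZ} treat arbitrary planar graphs, assuming tail triviality, positive
association, and that the open sites are stochastically dominated by the closed
ones. Carstens \cite[Theorem 1]{C} proved the following theorem under the
additional hypothesis that $\mu$ has bounded energy. We prove it without that
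hypothesis.

\begin{thm}\label{main}
No probability measure $\mu$ on $\{0,1\}^{\Z^2}$ has all of the following
properties:
\begin{itemize}
\item[i)] $\mu$ is positively associated;
\item[ii)] almost surely, the number of infinite $0$clusters is exactly one;
\item[iii)] almost surely, the number of infinite $1*$clusters is at most one;
\item[iv)] there is a constant $c>0$ such that each site belongs to an infinite
$1*$cluster with probability at least $c$.
\end{itemize}
\end{thm}

Since bounded energy is gone, Carstens' second theorem, which is modelled on
Sheffield's, becomes a special case of the first. To state it, suppose that there
is exactly one infinite cluster of each type. Let $C$ be the infinite
$1*$cluster, and let $K$ be $C$ with its holes filled, that is, the union of $C$
and the finite nearest-neighbour components of $\Z^2\setminus C$. The
\emph{infinite boundary} $\gamma$ is the topological boundary of
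$K+[-3/4,3/4]^2$ in $\R^2$.

\begin{thm}[{\cite[Theorem 2]{C}}]\label{boundary}
No probability measure on $\{0,1\}^{\Z^2}$ satisfies i), ii), iii) together with
\begin{itemize}
\item[iv')] an infinite $1*$cluster exists with positive probability, and the
conditional law of $\gamma$ given this event is translation-invariant.
\end{itemize}
\end{thm}

The ergodic case is another consequence.

\begin{cor}[{\cite[Corollary 1]{C}}]\label{ergodic}
If $\mu$ is translation-invariant, ergodic, positively associated and has finite
energy, then almost surely there is no infinite $0$cluster or no infinite
$1*$cluster.
\end{cor}

Our proof owes several ideas to earlier work. Sorting paths by the way they pass
around a region, and gluing two of different kinds by positive association, is the
scheme of \cite{GKR,Sh,C}. The use of winding numbers for this purpose is taken
from \cite{GKR,C}. The closest argument is that of \cite{C}, where both endpoints
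of a path slide along vertical lines until the likely direction of winding
changes. A discrete intermediate value argument along the boundary of a large
domain appears, for connections from arcs to infinity, in \cite{GHZ}, where it is
traced to work of Tassion and of Karrila.

Two changes, which to our knowledge are new, make the proof short. First, we fix
one endpoint and move the other once around a square. In the initial and the final
position the endpoints coincide, so there is nothing to estimate there. This
replaces \cite[Lemma 4]{C}, the step that needed bounded energy. Second, we
measure winding around the sites of the infinite $0$cluster, which a $1*$path
avoids automatically. Paths therefore never have to be rerouted around a box.
This removes \cite[Lemmas 1 and 2]{C}, and with them every use of planar duality
and of the interface between the clusters. The third theorem of \cite{C}, on
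disjoint infinite paths, is a separate matter and is not treated here.

\section{Notation and winding numbers}

Two sites are \emph{adjacent} if they are at Euclidean distance $1$, and
\emph{$*$adjacent} if they are at distance $1$ or $\sqrt2$. A \emph{path}
(\emph{$*$path}) is a finite sequence of sites in which consecutive sites are
adjacent ($*$adjacent). It may repeat sites or consist of a single site. It is
\emph{closed} if its first and last sites agree. A set of sites is
\emph{connected} if any two of its sites are joined by a path inside it.

A \emph{$0$path} is a path with all spins $0$, and a \emph{$1*$path} is a
$*$path with all spins $1$. The clusters are the corresponding components. We
write $x\con y$ if some $1*$path runs from $x$ to $y$; thus $x\con x$ means that
$x$ has spin $1$. We write $x\con\infty$ if $x$ lies in an infinite $1*$cluster.

We draw a $*$path $P$ as a polygon by joining consecutive sites with straight
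segments. The only sites on this polygon are those of $P$. For a point $z$ off
the polygon, let $w(P,z)$ be the increment of a continuous branch of
$\arg(\,\cdot-z)$ along $P$, divided by $2\pi$. This number is additive under
concatenation and changes sign when $P$ is reversed. If $P$ is closed, it is the
winding number of $P$ around $z$. It is then constant on each component of the
complement of the polygon and zero on the unbounded component
\cite[Chapter 4, Section 2.1]{A}. The next lemma is all the topology we need.

\begin{lem}\label{wind}
Let $L$ be a closed $*$path and let $S\subset\Z^2$ be a connected set containing
no site of $L$. Then $w(L,\cdot)$ is constant on $S$. If $S$ is infinite, the
constant is zero.
\end{lem}

\pf
A segment between adjacent sites and a segment between $*$adjacent sites are
disjoint unless they share an endpoint. So the segments between adjacent sites of
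$S$ miss the polygon $L$, and $S$ lies in one component of its complement. If $S$
is infinite, this component is unbounded.
\eop

\section{Proof of non-coexistence}

We derive all three results from the following estimate.

\begin{prop}\label{key}
Let $\mu$ be a positively associated probability measure on $\{0,1\}^{\Z^2}$ with
almost surely at most one infinite $0$cluster. Suppose that
$\mu(x\con y)\ge a>0$ for all $x,y\in\Z^2$. Then
\[
\mu(\text{there is no infinite $0$cluster})\ge a^2/9 .
\]
\end{prop}

The proof has three steps. We close a $1*$path between two sites on the boundary
of a large square by an arc of that boundary. The first step says that, with fair
probability, we obtain a loop of one of two kinds: with zero or with nonzero
winding number. The second finds two neighbouring endpoints at which different
kinds are likely. The third shows that two such loops together keep the infinite
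$0$cluster out of a prescribed finite set.

\medskip

\pf
Fix a finite set $\Delta\subset\Z^2$, and let $Z$ be the random set of sites of
$\Delta$ that belong to an infinite $0$cluster. It suffices to prove
\begin{equation}\label{goal}
\mu(Z=\emptyset)\ge a^2/9 ,
\end{equation}
because we may then let $\Delta$ increase to $\Z^2$.

The set $Z$ is finite and almost surely contained in one $0$cluster. So we can
choose a square $\Lambda=\{-m,\dots,m\}^2\supset\Delta$ for which the event
\[
U=\{\text{any two sites of $Z$ are joined by a $0$path in $\Lambda$}\}
\]
has probability at least $1-a/3$. Let $(x_0,\dots,x_n)$, with $x_n=x_0$, be a
closed path going once counterclockwise along the boundary of $[-m-1,m+1]^2$.

For $0\le k\le n$, let $\Lo_k$ be the random set of closed $*$paths that consist
of the arc $(x_0,\dots,x_k)$ followed by a $1*$path from $x_k$ to $x_0$. The spins
along the arc are unrestricted. Each site of a member of $\Lo_k$ lies outside
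$\Lambda$ or has spin $1$. In particular it is not in $Z$, so we may define
\begin{align*}
A_k&=\{\text{there is $L\in\Lo_k$ such that $w(L,z)=0$ for all $z\in Z$}\},\\
B_k&=\{\text{there is $L\in\Lo_k$ such that $w(L,z)\ne0$ for all $z\in Z$}\}.
\end{align*}
Changing spins from $0$ to $1$ can only enlarge $\Lo_k$ and shrink $Z$. Hence
$A_k$ and $B_k$ are both increasing.

\medskip\noindent
\emph{Step 1: $\mu(A_k)+\mu(B_k)\ge 2a/3$ for every $k$.}

The event $U\cap\{x_k\con x_0\}$ has probability at least $2a/3$. On this event
there is some $L\in\Lo_k$. It has no site in common with any $0$path in
$\Lambda$, so $w(L,\cdot)$ is constant on $Z$ by Lemma~\ref{wind}. Thus $A_k$ or
$B_k$ occurs.

\medskip\noindent
\emph{Step 2: there is $k<n$ with $\mu(A_k)\ge a/3$ and $\mu(B_{k+1})\ge a/3$.}

If $x_0$ has spin $1$, then $(x_0)\in\Lo_0$ and $(x_0,\dots,x_n)\in\Lo_n$. Around
every site of $\Lambda$, these have winding numbers $0$ and $1$ respectively.
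Therefore $\mu(A_0)\ge a$ and $\mu(B_n)\ge a$. Take the largest $k<n$ with
$\mu(A_k)\ge a/3$. If $k+1=n$, we are done. Otherwise $\mu(A_{k+1})<a/3$, and
Step~1 gives $\mu(B_{k+1})\ge a/3$.

\medskip\noindent
\emph{Step 3: on $A_k\cap B_{k+1}$ the set $Z$ is empty.}

Let $L\in\Lo_k$ and $L'\in\Lo_{k+1}$ be witnesses for the two events. Let $P$ and
$P'$ be their $1*$paths, which lead to $x_0$ from $x_k$ and from $x_{k+1}$. Step
from $x_k$ to $x_{k+1}$, follow $P'$, and return along $P$ in reverse. The result
$M$ is a closed $1*$path, since each of its sites is on $P$ or on $P'$. Suppose
that $z\in Z$. As the arc $(x_0,\dots,x_k)$ is common to $L$ and $L'$,
\[
w(M,z)=w(L',z)-w(L,z)\ne0 .
\]
But the $0$cluster of $z$ is infinite and contains no site of $M$, so $w(M,z)=0$
by Lemma~\ref{wind}. Hence no such $z$ exists.

\medskip
With $k$ from Step~2, positive association now gives
\[
\mu(Z=\emptyset)\ \ge\ \mu(A_k\cap B_{k+1})\ \ge\ \mu(A_k)\,\mu(B_{k+1})\ \ge\ a^2/9 ,
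\]
which is \eqref{goal}.
\eop

\noindent{\bf Proof of Theorem \ref{main}: }
Suppose that $\mu$ satisfies i)--iv). By iii), i) and iv), in this order,
\[
\mu(x\con y)\ \ge\ \mu(x\con\infty,\ y\con\infty)\ \ge\ c^2
\qquad\text{for all }x,y\in\Z^2 .
\]
By ii), Proposition~\ref{key} applies with $a=c^2$. So with probability at least
$c^4/9$ there is no infinite $0$cluster, contrary to ii).
\eop

\noindent{\bf Proof of Theorem \ref{boundary}: }
We show that ii), iii) and iv') imply iv). Let $E$ be the event that there is
exactly one infinite cluster of each type, so that $\mu(E)>0$. For a site $x$ and
$e\in\{(\pm1,0),(0,\pm1)\}$, put
\[
E_{x,e}=E\cap\{x+\tfrac34e\in\gamma\}.
\]
Consider the closed squares of side $3/2$ centred at the sites. The point
$x+\frac34e$ is on the boundary of the square at $x$, in the interior of the
square at $x+e$, and in no other square. Hence
\[
E_{x,e}=E\cap\{x\in K,\ x+e\notin K\}.
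\]
This event implies $x\in C$, because all neighbours of a site in a finite
component of $\Z^2\setminus C$ belong to $K$.

On $E$, the set $K$ is nonempty and misses the infinite $0$cluster, so one of the
countably many events $E_{x,e}$ occurs. Thus $c:=\mu(E_{y,e})>0$ for some $y$ and
$e$. By iv'), $\mu(E_{x,e})=c$ for this $e$ and every $x$. It follows that
$\mu(x\con\infty)\ge c$ for every $x$, and Theorem~\ref{main} gives a
contradiction.
\eop

\noindent{\bf Proof of Corollary \ref{ergodic}: }
The Burton--Keane theorem \cite{BK}, which holds for both notions of adjacency,
says that a translation-invariant measure with finite energy has almost surely at
most one infinite $0$cluster and at most one infinite $1*$cluster. If coexistence
has positive probability, then by ergodicity it has probability one. So i)--iii)
hold. Moreover $\mu(x\con\infty)$ is positive for some $x$ and does not depend on
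$x$, which is iv). This contradicts Theorem~\ref{main}.
\eop

We end with two examples that show the limits of Proposition~\ref{key}. Give all
sites of the half-line $\{0\}\times\N$ a common spin, decided by a fair coin, and
give all other sites spin $1$. The hypotheses hold with $a=1/2$, and an infinite
$0$cluster exists with probability $1/2$. So the conclusion cannot be made almost
sure. Now toss independent fair coins for all the half-lines $\{2j\}\times\N$,
$j\in\Z$. The resulting measure is positively associated by Harris' inequality
(see \cite{Gr}), and the sites of spin $1$ form a single infinite cluster, which
contains each site with probability at least $1/2$. Yet almost surely there are
infinitely many infinite $0$clusters. So the uniqueness of the infinite $0$cluster
cannot be omitted from Proposition~\ref{key} or from Theorem~\ref{main}.

\end{document}
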